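\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vs}{v_{\mathrm{s}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large Sharp error estimates for a meta-material of small
Helmholtz resonators, at and away from resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

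\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz equation in a domain in which a Lipschitz subset
$D$ is filled with an $\eps$-periodic array of small Helmholtz
resonators. Away from the resonance frequency we prove, without assuming
an a priori bound, that the effective equation of Lamacz and Schweizer
has an $L^2$-error of exact order $\eps$. At the resonance frequency
their effective coefficient is infinite. We show that $D$ then acts as a
sound-soft obstacle, with an error of exact order $\eps^{1/2}$ in three
dimensions and $\eps|\log\eps|^{1/2}$ in two, and that the solutions
become unbounded inside the resonators. Both results come from one
resolvent estimate. It uses a corrected resonance frequency and remains
of order $\eps$, uniformly, as this frequency is approached from above.
\end{abstract}

\section{Introduction}

A Helmholtz resonator is a cavity that communicates with its
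surroundings through a narrow channel. If the channel is suitably
scaled, a resonator of diameter $\eps$ responds to frequencies of order
one. Lamacz and Schweizer \cite{LS} showed that a periodic array of such
objects behaves like a dispersive medium, with a coefficient that has a
pole at the resonance frequency. Here we determine the accuracy of this
description, and we find what replaces it at the pole.

Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be a bounded domain. Let
$\Omega_\eps$ be obtained by placing sound-hard resonators with period
$\eps$ in a subset $D$. For $\omega\ge0$ and $g\in H^1(\Omega)$ we consider
\begin{equation}\label{eq:eps}
-\Delta u^\eps=\omega^2u^\eps\ \text{ in }\Omega_\eps,\qquad
\del_\nu u^\eps=0\ \text{ on }\del\Omega_\eps\setminus\del\Omega,\qquad
u^\eps=g\ \text{ on }\del\Omega .
\end{equation}
The effective problem of \cite{LS} is
\begin{equation}\label{eq:eff}
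-\nabla\cdot(A_*\nabla v)=\omega^2\Lambda v\ \text{ in }\Omega,\qquad
v=g\ \text{ on }\del\Omega .
\end{equation}
Outside $D$ one has $A_*=I$ and $\Lambda=1$. In $D$, the matrix
$A_*=A_\eff$ comes from a cell problem, and
\begin{equation}\label{eq:Lambda}
\Lambda=Q+\frac{V\omega_*^2}{\omega_*^2-\omega^2},\qquad
\omega_*^2=\frac{A}{LV}.
\end{equation}
The positive numbers $A,L,V,Q$ describe the periodicity cell, see
Section \ref{sec:geo}.

Theorem 1.1 of \cite{LS} states that $u^\eps\to v$ in
$L^2(\Omega\setminus D)$, provided that $\|u^\eps\|_{L^2(\Omega_\eps)}$
is bounded and \eqref{eq:eff} is uniquely solvable. It leaves open
whether bounded solutions exist, how fast they converge, and what happens
for $\omega=\omega_*$.

\subsection{Main result}

We answer these three questions in the geometry of \cite{LS}. Let
$R_\eps$ be the union of the cavities, and put
\[
\delta_\eps:=\eps^{1/2}\quad(n=3),\qquad
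\delta_\eps:=\eps|\log\eps|^{1/2}\quad(n=2).
\]
We write $a_\eps\asymp b_\eps$ if $a_\eps/b_\eps$ lies between two
positive constants for small $\eps$.

\begin{theorem}[Effective behavior at and away from resonance]\label{thm:1}
Let the geometry be as in Section \ref{sec:geo} and fix $\omega\ge0$. In
each of the following cases there are $\eps_0,C>0$ such that
\eqref{eq:eps} has a unique solution for all $\eps\le\eps_0$ and all
$g\in H^1(\Omega)$, and the stated bounds hold.
\begin{enumerate}
\item[(i)] Let $\omega\ne\omega_*$ and let \eqref{eq:eff} be uniquely
solvable. With $w:=\omega_*^2v/(\omega_*^2-\omega^2)$,
\begin{equation}\label{eq:main1}
\|u^\eps-v\|_{L^2(\Omega_\eps\setminus R_\eps)}
+\|u^\eps-w\|_{L^2(R_\eps)}\le C\eps\,\|g\|_{H^1(\Omega)} .
\end{equation}
If $\nabla v\not\equiv0$ in $D$, then the left hand side is $\asymp\eps$.
\item[(ii)] Let $\omega=\omega_*$ and let the sound-soft problem
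\begin{equation}\label{eq:soft}
-\Delta\vs=\omega^2\vs\ \text{ in }\Omega\setminus\bar D,\qquad
\vs=0\ \text{ on }\del D,\qquad \vs=g\ \text{ on }\del\Omega
\end{equation}
be uniquely solvable. Then
\begin{equation}\label{eq:main2}
\|u^\eps-\vs\|_{L^2(\Omega\setminus D)}\le C\delta_\eps\|g\|_{H^1(\Omega)},
\qquad
\|u^\eps\|_{L^2(R_\eps)}\le C\delta_\eps^{-1/2}\|g\|_{H^1(\Omega)} .
\end{equation}
If $g\notin H^1_0(\Omega)$, then the two left hand sides are
$\asymp\delta_\eps$ and $\asymp\delta_\eps^{-1/2}$.
\end{enumerate}
\end{theorem}

The only hypothesis on $\omega$ is thus that the limit problem is well
posed. The a priori bound assumed in \cite{LS} holds in case (i), and it
fails in case (ii) for every nontrivial boundary datum.

We deduce the theorem from Theorem \ref{thm:2}, which allows arbitrary
$L^2$-sources and frequencies that depend on $\eps$. That theorem uses
\eqref{eq:Lambda} with a corrected frequency $\omega_\eps$ in place of
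$\omega_*$. With this correction, the error in $\Omega\setminus D$ is
$O(\eps)$ also in case (ii).

\begin{remark}
The lower bound in (i) concerns a norm that includes $D$. For the norm of
$L^2(\Omega\setminus D)$ alone and $\omega\neq\omega_*$, we prove
optimality only for $n=3$ and $\omega$ slightly above $\omega_*$
(Remark \ref{rem:ext}).
\end{remark}

\subsection{Literature}

{\bf Small resonators.} The value $\omega_*$ for one small resonator was
justified in \cite{Sch}. Homogenization with many traps goes back to
Khruslov, see \cite{MK}. For the periodic medium in all of $\R^n$,
Khrabustovskyi and Khruslov \cite{KK} prove that spectral gaps open and
that their endpoints converge. Cardone and Khrabustovskyi \cite{CK}
obtain rates of spectral convergence for a fixed number of resonators.
They also express the resonance frequency through the conductivity of the
opening, as we do in \eqref{eq:omeps}. We know of no earlier rate for
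\eqref{eq:eps}, and of no result on this problem at $\omega=\omega_*$.

{\bf Resonant media.} Operator estimates of order $\eps$ for resonant
media that are periodic in the whole space are proved in \cite{CC,CKS}.
The latter work includes weakly bonded inclusions, which have a two-field
limit similar to $(v,w)$. The closest relative of Theorem \ref{thm:1}(ii)
is in \cite{ACCS}: a dilute cluster of bubbles, excited at a suitably
detuned frequency above the Minnaert resonance, acts as a sound-soft
obstacle. Our array has a positive volume fraction, and no detuning is
imposed.

{\bf Lipschitz boundaries.} In Lipschitz domains, the $L^2$-estimates of
\cite{KLS,Xu} for periodic elliptic systems lose a logarithmic factor.
For operator estimates with interfaces see \cite{Sen}. We avoid the
logarithm by an argument that uses that our problem is scalar and
symmetric.

{\bf Methods.} Several ingredients are known. We use Steklov averaging
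as in \cite{ZP}, composition with harmonic coordinates as in \cite{AB},
flux correctors \cite{JKO}, and Savar\'e's difference quotient method
\cite{Sav}. The series estimate in Appendix \ref{app:A} is Rayleigh's
argument for the end correction of a tube \cite{Ray}.

\subsection{Geometry}\label{sec:geo}

The set $D\neq\emptyset$ is open, has a Lipschitz boundary, and satisfies
$\bar D\subset\Omega$. No regularity of $\del\Omega$ is needed.

\smallskip
{\bf Microscopic geometry.} The cube $Y=(-\frac12,\frac12)^n$ is the
disjoint union of a cavity $R_Y$, a wall $\bar\Sigma_Y$ and an exterior
part $Q_Y$. The sets $R_Y,\Sigma_Y,Q_Y$ are Lipschitz domains,
$\bar R_Y\cup\bar\Sigma_Y\subset Y$, and $\bar R_Y\cap\bar Q_Y=\emptyset$.
We put $V=|R_Y|$ and $Q=|Q_Y|$.

A segment crosses $\Sigma_Y$ from $y^R=(y_R,0)\in\del R_Y$ to
$y^Q=(y_R+L,0)\in\del Q_Y$. As in \cite{LS}, the wall is flat near these
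points. We fix a small $\rho>0$ such that $R_Y$ coincides with
$\{y_1<y_R\}$ in $B_{2\rho}(y^R)$ and $Q_Y$ coincides with
$\{y_1>y_R+L\}$ in $B_{2\rho}(y^Q)$. The channel is
\[
K=[y_R,y_R+L]\times B^{n-1}_r(0),\qquad r=\alpha\eps^{2/(n-1)} .
\]
Its cross section has measure $A\eps^2$, where $A=2\alpha$ for $n=2$ and
$A=\pi\alpha^2$ for $n=3$. The fluid part of the cell is the open set
$Z=R_Y\cup K\cup Q_Y$.

The correctors $\chi_j\in H^1_{\rm per}(Q_Y)$ solve
$\int_{Q_Y}(e_j+\nabla\chi_j)\cdot\nabla\psi=0$ for all
$\psi\in H^1_{\rm per}(Q_Y)$. With $X^0_j:=y_j+\chi_j$ we have
\[
(A_\eff)_{ij}=\int_{Q_Y}\del_iX^0_j=\int_{Q_Y}\nabla X^0_i\cdot\nabla X^0_j .
\]
This matrix is symmetric and positive definite. Comparing with the
corrector $0$ in the minimum principle gives $A_\eff\le Q\,I$, so
$I-A_\eff$ is positive definite as well.

\smallskip
{\bf Macroscopic geometry.} Let $Y_k=\eps(k+Y)$ and
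$\K=\{k\in\Z^n: Y_k\subset D\}$. The domain $\Omega_\eps$ arises from
$\Omega$ by removing the sets $\eps(k+(Y\setminus Z))$, $k\in\K$. The
unions over $k\in\K$ of $Y_k$, $\eps(k+R_Y)$ and $\eps(k+Q_Y)$ are called
$D_\eps$, $R_\eps$ and $Q_\eps$.

We abbreviate $\|\cdot\|_M=\|\cdot\|_{L^2(M)}$. Norms and scalar products
without an index refer to $L^2$ on the domain of the functions.
Functions in $H^1_0(\Omega)$ are extended by zero, and $\eps$ is always
small. We put
\[
\Gamma_t=\{x:\dist(x,\del D)<t\},\qquad D^t=D\cup\Gamma_t,
\]
so that $D\setminus D_\eps\subset\Gamma_{C\eps}$ up to a null set.
Integration along transversal lines in the Lipschitz charts gives, for
small $t$ and $z\in H^1(\R^n)$,
\begin{align}
\|z\|_{D^t}&\le C\big(\|z\|_{D\setminus\Gamma_t}+t\|\nabla z\|_{D^{Ct}}\big),
\label{eq:P1}\\
\|z\|_{\Gamma_t}^2&\le Ct\,\|z\|_{D^{Ct}}\big(\|z\|_{D^{Ct}}+\|\nabla z\|_{D^{Ct}}\big).
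\label{eq:P2}
\end{align}

\subsection{The resonator mode and the solutions in $D$}

Let $B^R=R_Y\cap B_\rho(y^R)$ and $B^Q=Q_Y\cap B_\rho(y^Q)$, and let
$S^R,S^Q$ be the hemispheres that bound these half-balls. Let
$\fhi\in H^1(Z)$ minimize $\int_Z|\nabla\fhi|^2$ under the constraints
$\fhi=1$ in $R_Y\setminus B^R$ and $\fhi=0$ in $Q_Y\setminus B^Q$. Define
\begin{equation}\label{eq:omeps}
c_\eps=\int_Z|\nabla\fhi|^2,\qquad I_1=\int_Z\fhi,\qquad
I_2=\int_Z\fhi^2,\qquad \omega_\eps^2=\frac{c_\eps}{\eps^2I_2}.
\end{equation}
Every solution is the sum of a slowly varying field and one multiple of
$\fhi$ per cell, and the coefficients of these modes can be eliminated
exactly. For $\omega>\omega_\eps$ the elimination produces a positive
penalty term of size $(\omega^2-\omega_\eps^2)^{-1}$.

The flow near the ends of the channel lowers the resonance frequency:
$\omega_*^2-\omega_\eps^2\asymp\delta_\eps^2$. At $\omega=\omega_*$ the
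penalty is therefore of size $\delta_\eps^{-2}$, and the wave enters $D$
to a depth of order $\delta_\eps$. This is the origin of the rates in
\eqref{eq:main2}.

\section{Homogenization of a coercive problem}

In this section no frequency appears. We split off the resonator modes
and homogenize the remaining problem, uniformly in a penalty parameter.

\subsection{Splitting off the resonator modes}

The following facts are proved in Appendix \ref{app:A}.

\begin{lemma}[The resonator mode]\label{lem:cell}
There holds $0\le\fhi\le1$, and:
\begin{enumerate}
\item[(a)] There are probability measures $\sigma^R$ on $S^R$ and
$\sigma^Q$ on $S^Q$, with densities bounded independently of $\eps$, such
that
\[
\int_Z\nabla\fhi\cdot\nabla U=c_\eps\Big(\int U\,d\sigma^R-\int U\,d\sigma^Q\Big)
\qquad\text{for all }U\in H^1(Z).
\]
\item[(b)] $\int_Z|\fhi-\one_{R_Y}|\le C\eps^2$. In particular,
$I_1,I_2=V+O(\eps^2)$.
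\item[(c)] $c_\eps\le A\eps^2/L$ and $\omega_*^2-\omega_\eps^2\asymp\delta_\eps^2$.
\end{enumerate}
\end{lemma}

Let $\cH_\eps$ be the closure in $H^1(\Omega_\eps)$ of the functions that
vanish near $\del\Omega$. For $k\in\K$ let $\fhi_k(x)=\fhi(x/\eps-k)$,
extended by zero. Define
\[
W_\eps=\{p\in\cH_\eps:(\nabla p,\nabla\fhi_k)=0\text{ for all }k\in\K\}.
\]
By (a), each $u\in\cH_\eps$ has the unique decomposition
\begin{equation}\label{eq:split}
u=p+\sum_{k\in\K}a_k\fhi_k,\qquad p\in W_\eps,\qquad
a_k=\int u(\eps(k+y))\,d(\sigma^R-\sigma^Q)(y).
\end{equation}

We associate two functions on $\Omega$ with $p\in W_\eps$. The first is
\[
Ep:=p\ \text{ in }\Omega\setminus D_\eps,\qquad
Ep:=M_kp:=\frac{(p,\fhi_k)}{\eps^nI_1}\ \text{ in }Y_k,\ k\in\K .
\]
The second, $\hat p\in H^1_0(\Omega)$, equals $p$ outside $D_\eps$. In
the cells it is obtained from $p|_{Q_\eps}$ with a fixed linear extension
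operator $H^1(Q_Y)\to H^1(Y)$ that preserves constants. We claim that
\begin{equation}\label{eq:Poinc}
\|p-Ep\|_{\Omega_\eps}+\|\hat p-Ep\|\le C\eps\|\nabla p\|,\qquad
\|\hat p\|_{H^1}+\|Ep\|+\|p\|\le C\|\nabla p\| .
\end{equation}
Indeed, let $U=p(\eps(k+\cdot))$ and
$\tau=\int U\,d\sigma^R=\int U\,d\sigma^Q$. The trace and Poincar\'e
inequalities in $R_Y$ and $Q_Y$ give
$\|U-\tau\|_{H^1(R_Y\cup Q_Y)}\le C\|\nabla U\|_Z$. Integration along the
channel, starting from the trace on $\del Q_Y$, gives
$\|U-\tau\|_K\le C\|\nabla U\|_Z$. Hence also
$|M_kp-\tau|\le C\|\nabla U\|_Z$. Rescaling, summation over $k$, and
Poincar\'e's inequality in $H^1_0(\Omega)$ yield \eqref{eq:Poinc}.

\subsection{The penalized problems}

For $\mu\ge0$ let $m:=\max(1,\sqrt\mu)$ and
\begin{align*}
e^\eps_\mu(p,z)&=\int_{\Omega_\eps}\nabla p\cdot\nabla z+\mu\int_{D_\eps}Ep\,Ez
&&\text{on }W_\eps,\\
e_\mu(v,z)&=\int_\Omega A_*\nabla v\cdot\nabla z+\mu\int_Dvz
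&&\text{on }H^1_0(\Omega).
\end{align*}
We equip $W_\eps$ with the scalar product $e^\eps_\mu$ and write
$\|\cdot\|_W$ for its norm. By \eqref{eq:Poinc}, the operator
$E:W_\eps\to L^2(\Omega)$ is bounded uniformly in $\eps$ and $\mu$. The
function $E^*F$ solves $e^\eps_\mu(E^*F,z)=(F,Ez)$ for all $z\in W_\eps$.

We compare three nonnegative self-adjoint operators on $L^2(\Omega)$. The
first is $G^\eps_\mu:=EE^*$. The second is the solution operator $G_\mu$
of $e_\mu(v,\cdot)=(F,\cdot)$. The third is the solution operator
$G_\infty$ of the Dirichlet problem for $-\Delta$ in
$\Omega\setminus\bar D$, extended by zero to $D$. The next lemma is proved
in Appendix \ref{app:B}.

\begin{lemma}[Regularity, uniformly in the penalty]\label{lem:reg}
For every $C_1>0$ there is $C$, independent of $\mu$, with the following
property. Let $\|F\|=1$, $v=G_\mu F$, $0<t\le C_1/m$ and $|h|\le t$. Then
\begin{align}
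\|\nabla v\|_{D^t}+m\|v\|_{D^t}&\le Cm^{-1/2},\label{eq:R1}\\
\|\nabla v\|_{\Gamma_t}+m\|v\|_{\Gamma_t}
+\|\nabla v(\cdot+h)-\nabla v\|_D&\le Ct^{1/2}.\label{eq:R2}
\end{align}
Moreover, $0\le G_\mu-G_\infty\le C/m$ in the sense of quadratic forms.
\end{lemma}

\subsection{The operator estimate}

\begin{proposition}[Uniform homogenization]\label{prop:hom}
There is $C$ such that, for small $\eps$ and all $\mu\ge0$,
\begin{equation}\label{eq:hom}
\|G^\eps_\mu-G_\mu\|_{L^2(\Omega)\to L^2(\Omega)}\le C\eps .
\end{equation}
If $\mu\le\eps^{-2}$, then also
$\sqrt\mu\,\|\one_{D_\eps}G^\eps_\mu F-G_\mu F\|_D\le C\eps^{1/2}\|F\|$.
\end{proposition}

\begin{proof}
In Steps 1 to 4 we assume $\mu\le\eps^{-2}$, so that $m\eps\le1$ and
Lemma \ref{lem:reg} applies with $t=C\eps$. Let $\|F\|=1$, $v=G_\mu F$
and $\xi=\nabla v$.

\medskip{\em Step 1. The comparison function.} The map
$X^0=(X^0_1,\dots,X^0_n)$ is bounded, by the De Giorgi--Moser estimate for
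the Neumann problem in a Lipschitz domain. By even reflection it is smooth
near $y^Q$. Let $\zeta$ be a Lipschitz function with $\zeta=0$ on $[0,1]$
and $\zeta=1$ on $[2,\infty)$. Define $X\in H^1(Z;\R^n)$ by
$X=X^0(y^Q)$ in $R_Y\cup K$ and
\[
X(y)=X^0(y^Q)+\zeta(|y-y^Q|/r)\big(X^0(y)-X^0(y^Q)\big)\quad\text{in }Q_Y .
\]
Let $P=(\del_iX_j)_{ij}$ and $P^0=\one_{Q_Y}(\del_iX^0_j)_{ij}$. Then
\begin{equation}\label{eq:PP0}
\|P-P^0\|_Z\le Cr^{n/2}\le C\eps,\qquad \int_ZP^TP=A_\eff+O(\eps).
\end{equation}
Fix also an extension $\hat X\in H^1(Y)\cap L^\infty(Y)$ of $X^0$. For
$x=\eps(k+y)$ put $\cX(x)=\eps(k+X(y))$ if $k\in\K$, and
$\cX(x)=\eps(k+\hat X(y))$ otherwise. Near the faces of the cells
$\cX(x)=x+\eps\chi(x/\eps)$, so $\cX\in H^1(\Omega_\eps)$. Moreover
$|\cX(x)-x|\le C\eps$.

The Steklov average $Sv(x)=\int_Yv(x+\eps s)\,ds$ is of class $C^1$, with
bounded gradient $S\xi$. With $\eta=(1-\dist(\cdot,D_\eps)/\eps)_+$ we set
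\[
\tilde u:=v+\eta\,\big((Sv)\circ\cX-v\big)\in\cH_\eps,
\]
and we write $\tilde u=\tilde p+\sum a_k\fhi_k$ as in \eqref{eq:split}.

Let $B_k$ be the ball of radius $C_0\eps$ around $\eps k$. We choose $C_0$
so large that $B_k$ contains the neighbors of $Y_k$ and all cubes
$\cX(x)+\eps Y$ with $x\in Y_k$. Let $v_k,\xi_k$ be the means of $v,\xi$
over $Y_k$, and put
\[
s_k=\eps^{-n/2}\|\xi\|_{B_k},\qquad o_k=\eps^{-n/2}\|\xi-\xi_k\|_{B_k},\qquad
\K'=\{k:\dist(Y_k,\del D)\le\sqrt n\,\eps\}.
\]
We have
$o_k^2\le\eps^{-2n}\int_{|h|\le C\eps}\|\xi(\cdot+h)-\xi\|^2_{Y_k}\,dh$.
Lemma \ref{lem:reg} therefore gives
\begin{equation}\label{eq:sums}
\sum_{k\in\K}\eps^ns_k^2\le\frac Cm,\qquad
\sum_{k\in\K'}\eps^ns_k^2\le C\eps,\qquad
\sum_{k\in\K}\eps^no_k^2\le C\eps .
\end{equation}
Since $v_k=Sv(\eps k)$, we have pointwise in $Y_k\cap\Omega_\eps$
\begin{equation}\label{eq:point}
|(S\xi)\circ\cX|\le Cs_k,\qquad |(S\xi)\circ\cX-\xi_k|\le Co_k,\qquad
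|(Sv)\circ\cX-v_k|\le C\eps s_k .
\end{equation}
Also $\|v-v_k\|_{Y_k}\le C\eps^{1+n/2}s_k$. It follows that $|a_k|$ and
$|M_k\tilde p-v_k|$ are at most $C\eps s_k$ for $k\in\K$. With
$c_\eps\le C\eps^2$ we obtain
\begin{equation}\label{eq:close}
\|\nabla(\tilde p-\tilde u)\|\le C\eps,\qquad
\|E\tilde p-v\|_{D_\eps}\le C\eps m^{-1/2}.
\end{equation}
The transition region $\Gamma':=(D\cup\{\eta>0\})\setminus D_\eps$ is
covered by cells with $k\in\K'$. Outside $D_\eps\cup\Gamma'$ we have
$\tilde p=v$. Hence \eqref{eq:sums} and \eqref{eq:point} give
\begin{equation}\label{eq:layer}
\|\nabla\tilde u\|_{\Gamma'}+\|\xi\|_{\Gamma'}\le C\eps^{1/2},\qquad
\|E\tilde p-v\|_\Omega\le C\eps .
\end{equation}

\medskip{\em Step 2. The energy.} We show that
\begin{equation}\label{eq:energy}
e^\eps_\mu(\tilde p,\tilde p)=e_\mu(v,v)+O(\eps).
\end{equation}
For $k\in\K$ and $y\in Z$ we have
$\nabla\tilde u(\eps(k+y))=P(y)\langle\xi\rangle$, where
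$\langle\xi\rangle$ is the mean of $\xi$ over the cube $Y_k+\eps X(y)$.
The square of a mean is the mean square minus the variance, so
\[
\eps^n|\nabla\tilde u(\eps(k+y))|^2
=\int_{Y_k+\eps X(y)}|P(y)\xi(x)|^2\,dx+O\big(|P(y)|^2\eps^no_k^2\big).
\]
For fixed $y$, these cubes tile the set $D_\eps+\eps X(y)$, which differs
from $D$ only within $\Gamma_{C\eps}$. We sum over $k$ and integrate over
$y$. By \eqref{eq:R2}, \eqref{eq:sums} and \eqref{eq:PP0},
\[
\int_{D_\eps\cap\Omega_\eps}|\nabla\tilde u|^2
=\int_Z\int_D|P(y)\xi(x)|^2\,dx\,dy+O(\eps)
=\int_DA_\eff\,\xi\cdot\xi+O(\eps).
\]
By \eqref{eq:layer}, the integral of $|\nabla\tilde u|^2$ over
$\Omega\setminus D_\eps$ is $\int_{\Omega\setminus D}|\xi|^2+O(\eps)$. By
\eqref{eq:close}, replacing $\tilde u$ with $\tilde p$ costs $O(\eps)$.
Finally, \eqref{eq:close} and Lemma \ref{lem:reg} yield
\[
\mu\Big|\int_{D_\eps}(E\tilde p)^2-\int_Dv^2\Big|
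\le Cm^2\big(\eps m^{-1/2}m^{-3/2}+\eps^2m^{-1}\big)
+m^2\|v\|^2_{\Gamma_{C\eps}}\le C\eps .
\]
This proves \eqref{eq:energy}.

\medskip{\em Step 3. The residual.} We show that
\begin{equation}\label{eq:res}
\|E^*F-\tilde p\|_W\le C\eps^{1/2}.
\end{equation}
Let $z\in W_\eps$ with $\|z\|_W=1$. By \eqref{eq:Poinc},
$(F,Ez)=e_\mu(v,\hat z)+O(\eps)$. It is therefore enough to prove
$e^\eps_\mu(\tilde p,z)-e_\mu(v,\hat z)=O(\eps^{1/2})$.

The penalty terms in this difference are
\[
\mu\int_{D_\eps}(E\tilde p-v)Ez+\mu\int_{D_\eps}v(Ez-\hat z)
-\mu\int_{D\setminus D_\eps}v\hat z .
\]
The first two are $O(\eps m^{1/2})=O(\eps^{1/2})$, by \eqref{eq:close},
\eqref{eq:R1} and \eqref{eq:Poinc}. From \eqref{eq:P1} and
\eqref{eq:Poinc} we get
$\sqrt\mu\|\hat z\|_D\le C\sqrt\mu(\|Ez\|_{D_\eps}+\eps)\le C$. So the
third term is $O(\eps^{1/2})$ by \eqref{eq:R2}.

For the gradient terms let $J:=P^0-A_\eff$, extended periodically, and
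$\bar\xi:=\sum_{k\in\K}\xi_k\one_{Y_k}$. We use
\eqref{eq:PP0}--\eqref{eq:layer} and the fact that $z=\hat z$ in $Q_\eps$
and outside $D_\eps$. This gives
\[
\int_{\Omega_\eps}\nabla\tilde p\cdot\nabla z-\int_\Omega A_*\xi\cdot\nabla\hat z
=\int_\Omega J(x/\eps)\bar\xi\cdot\nabla\hat z+O(\eps^{1/2}).
\]
Let $\tilde\xi$ be a mollification of $\bar\xi$ with radius $\eps$. For
$k\in\Z^n$ let $d_k$ be the largest difference between the values of
$\bar\xi$ on $Y_k$ and on a neighboring cell. Then
$|\tilde\xi-\bar\xi|+\eps|\nabla\tilde\xi|\le Cd_k$ in $Y_k$. If two
neighbors $k,l$ belong to $\K$, then $|\xi_k-\xi_l|\le Co_k$. If only $k$
does, then $k\in\K'$ and $|\xi_k|\le s_k$. Hence
$\sum_k\eps^nd_k^2\le C\eps$. Since $J\in L^2(Y)$, we may replace
$\bar\xi$ with $\tilde\xi$ at a cost of $O(\eps^{1/2})$.

By the cell problem, the columns of $J$ are divergence free on the torus
and have mean zero. Let $\Delta H_{ij}=J_{ij}$ on the torus and
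$\Psi_{ilj}=\del_lH_{ij}-\del_iH_{lj}$. Then
$J_{ij}=\sum_l\del_l\Psi_{ilj}$ and $\Psi_{ilj}=-\Psi_{lij}$. By this
skew-symmetry,
\[
\int_\Omega J(x/\eps)\tilde\xi\cdot\nabla\hat z
=-\eps\sum_{i,l,j}\int_\Omega\Psi_{ilj}(x/\eps)\,\del_l\tilde\xi_j\,\del_i\hat z
=O\Big(\Big(\sum_k\eps^nd_k^2\Big)^{1/2}\Big).
\]
This proves \eqref{eq:res}.

\medskip{\em Step 4. Conclusion for $\mu\le\eps^{-2}$.} Expanding the
square and using \eqref{eq:layer}, \eqref{eq:energy} and \eqref{eq:res},
we find
\begin{align*}
(G^\eps_\mu F,F)&=2(F,E\tilde p)-e^\eps_\mu(\tilde p,\tilde p)+\|E^*F-\tilde p\|_W^2\\
&=2(F,v)-e_\mu(v,v)+O(\eps)=(G_\mu F,F)+O(\eps).
\end{align*}
Since $G^\eps_\mu-G_\mu$ is self-adjoint, \eqref{eq:hom} follows. The
second assertion follows from \eqref{eq:res}, \eqref{eq:close} and
\eqref{eq:R2}.

\medskip{\em Step 5. Large $\mu$.} The number $(G^\eps_\mu F,F)$ is the
maximum of $2(F,Ep)-e^\eps_\mu(p,p)$ over $W_\eps$, so it is
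nonincreasing in $\mu$. The function $G_\infty F$ vanishes in $D$. It thus
belongs to $W_\eps$ and is left unchanged by $E$, which gives
$G^\eps_\mu\ge G_\infty$. For $\mu\ge\eps^{-2}$, Step 4 and Lemma
\ref{lem:reg} now yield
\[
G_\infty\le G^\eps_\mu\le G^\eps_{\eps^{-2}}\le G_\infty+C\eps,\qquad
G_\infty\le G_\mu\le G_\infty+C\eps .
\]
So \eqref{eq:hom} holds in this range as well.
\end{proof}

\section{Proof of the main result}

We begin with the stronger statement from which Theorem \ref{thm:1}
follows. Write $\lambda=\omega^2$, $\lambda_*=\omega_*^2$ and
$\lambda_\eps=\omega_\eps^2$. For $\lambda\ne\lambda_\eps$ let
\[
\gamma=\frac{\lambda^2V}{\lambda_\eps-\lambda},\qquad
\mu=\max(-\gamma,0),\qquad \kappa=1+\max(\gamma,0).
\]
Let $\Lambda^\eps$ be defined like $\Lambda$, with $\omega_\eps$ in place
of $\omega_*$. Then $\lambda\Lambda^\eps=\lambda(Q+V)+\gamma$ in $D$. Let
$\cL=-\nabla\cdot A_*\nabla-\lambda\Lambda^\eps$, with the Dirichlet
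condition on $\del\Omega$.

For $f\in L^2(\Omega_\eps)$ we define two functions in $L^2(\Omega)$. In
$Y_k$, $k\in\K$, we put $\bar f=\eps^{-n}\int_{Y_k\cap\Omega_\eps}f$ and
$f^R=M_kf$. Outside $D_\eps$ we put $\bar f=f$ and $f^R=0$. The effective
source is
\[
F=\bar f+\frac{\lambda V}{\lambda_\eps-\lambda}f^R .
\]
Note that $F=f$ if $f$ vanishes in $D$.

\begin{theorem}[Resolvent estimate, uniformly in the frequency]\label{thm:2}
For every $\omega_{\max}$ there are $\eps_0,c_0,C>0$ with the following
property. Let $\eps\le\eps_0$, $0\le\omega\le\omega_{\max}$ and
$\omega\ne\omega_\eps$. Assume that $\cL$ is invertible and that
$N:=1+\|\cL^{-1}\|_{L^2\to L^2}$ satisfies $\eps\kappa^3N\le c_0$. Then,
for every $f\in L^2(\Omega_\eps)$, there is a unique $u\in\cH_\eps$ with
\begin{equation}\label{eq:weak}
(\nabla u,\nabla z)-\lambda(u,z)=(f,z)\qquad\text{for all }z\in\cH_\eps .
\end{equation}
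With $v=\cL^{-1}F$ and $a=(\lambda v+f^R)/(\lambda_\eps-\lambda)$ there holds
\begin{equation}\label{eq:unif}
\|u-v\|_{\Omega\setminus D_\eps}
+\min(1,|\lambda_\eps-\lambda|)\,\|u-v-a\one_{R_\eps}\|_{\Omega_\eps}
\le C\eps\kappa^5N^2(\|f\|+\|F\|).
\end{equation}
\end{theorem}

For fixed $\omega\ne\omega_*$ this is an operator norm estimate of order
$\eps$ in $L^2(\Omega_\eps)$. For $\omega>\omega_\eps$ we have
$\kappa=1$, however close $\omega$ is to $\omega_\eps$. Directly below
$\omega_\eps$ the effective problem has infinitely many eigenfrequencies.
The theorem applies there only under its smallness condition, and we have
not optimized the powers of $\kappa$.

\subsection{Elimination of the resonator modes}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By linearity we may assume $\|f\|+\|F\|=1$.

\medskip{\em Step 1. The reduced equation.} Decompose $u$ as in
\eqref{eq:split}. The functions $\fhi_k$ have disjoint supports, so
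\eqref{eq:weak} with $z=\fhi_k$ is equivalent to
\begin{equation}\label{eq:ak}
a_k=\frac{I_1}{I_2}\,\frac{\lambda M_kp+M_kf}{\lambda_\eps-\lambda}.
\end{equation}
Let $\vartheta=I_1^2/(I_2V)=1+O(\eps^2)$. After inserting \eqref{eq:ak},
equation \eqref{eq:weak} for $z\in W_\eps$ becomes
\begin{equation}\label{eq:red}
(\nabla p,\nabla z)-\lambda(p,z)-\vartheta\gamma\int_{D_\eps}Ep\,Ez
=(f,z)+\vartheta\,(F-\bar f,Ez).
\end{equation}
Define $\beta=\lambda$ in $\Omega\setminus D$ and
$\beta=\lambda(Q+V)+\max(\gamma,0)$ in $D$. Then $|\beta|\le C\kappa$ and
$\cL=G_\mu^{-1}-\beta$. We write the left hand side of \eqref{eq:red} as
\[
e^\eps_\mu(p,z)-(\beta Ep,Ez)+e^\eps_\mu(\cR p,z),
\]
which defines an operator $\cR$ on $W_\eps$.

We claim that $\|\cR\|\le C\eps\kappa$. The set $\Omega\setminus D$ does
not contribute to $\cR$. In $D\setminus D_\eps$ we have $Ep=p=\hat p$, and
$\|\hat p\|_{D\setminus D_\eps}\le C\eps^{1/2}\|p\|_W$ by \eqref{eq:P2}.
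In $D_\eps$, \eqref{eq:Poinc} and $|Z|=Q+V+O(\eps^2)$ give
\[
\int_{D_\eps\cap\Omega_\eps}pz=(Q+V)\int_{D_\eps}Ep\,Ez+O(\eps)\|p\|_W\|z\|_W .
\]
The remaining term is $(1-\vartheta)\gamma\int_{D_\eps}Ep\,Ez$, which is
$O(\eps^2\kappa)\|p\|_W\|z\|_W$. This proves the claim.

By \eqref{eq:Poinc}, the right hand side of \eqref{eq:red} is
$(F,Ez)+O(\eps)\|z\|_W$. With $T:=I-E^*\beta E$, equation \eqref{eq:red}
therefore reads
\begin{equation}\label{eq:abs}
(T+\cR)p=E^*F+\ell,\qquad \|\ell\|_W\le C\eps .
\end{equation}

\medskip{\em Step 2. Invertibility.} The operator $I-G_\mu\beta$ has the
inverse $I+\cL^{-1}\beta$, whose norm is at most $C\kappa N$. By
Proposition \ref{prop:hom}, $\|(G^\eps_\mu-G_\mu)\beta\|\le C\eps\kappa$.
For small $c_0$, a Neumann series gives
$\|(I-G^\eps_\mu\beta)^{-1}\|\le C\kappa N$. Since $EE^*=G^\eps_\mu$,
\[
T^{-1}=I+E^*\beta(I-G^\eps_\mu\beta)^{-1}E,\qquad\|T^{-1}\|\le C\kappa^2N .
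\]
A second Neumann series gives $\|(T+\cR)^{-1}\|\le C\kappa^2N$. This
proves existence and uniqueness, and $\|p\|_W\le C\kappa^2N$.

\medskip{\em Step 3. The error.} By \eqref{eq:abs},
\[
\|p-T^{-1}E^*F\|_W=\|(T+\cR)^{-1}(\ell-\cR T^{-1}E^*F)\|_W\le C\eps\kappa^5N^2 .
\]
The function $v':=ET^{-1}E^*F$ satisfies $v'=G^\eps_\mu(F+\beta v')$,
while $v=G_\mu(F+\beta v)$. Hence
\[
(I-G^\eps_\mu\beta)(v'-v)=(G^\eps_\mu-G_\mu)(F+\beta v),
\]
and $\|v'-v\|\le C\eps\kappa^2N^2$. Together with \eqref{eq:Poinc} we obtain
\begin{equation}\label{eq:pv}
\|Ep-v\|_\Omega+\|p-v\|_{\Omega_\eps}\le C\eps\kappa^5N^2 .
\end{equation}
Outside $D_\eps$ we have $u=p$. In $D_\eps$ we use \eqref{eq:ak},
\eqref{eq:pv}, $I_1/I_2=1+O(\eps^2)$ and
$\|\fhi-\one_{R_Y}\|_Z\le C\eps$. They give
\[
|\lambda_\eps-\lambda|\,\Big\|\sum_ka_k\fhi_k-a\one_{R_\eps}\Big\|_{\Omega_\eps}
\le C\eps\kappa^5N^2 .
\]
This proves \eqref{eq:unif}.
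\end{proof}

We record a consequence for $\omega>\omega_\eps$ and $\mu\le\eps^{-2}$. By
\eqref{eq:abs} and \eqref{eq:pv}, the function $p$ differs from
$E^*(F+\beta v)$ by $O(\eps N^2)$ in the norm of $W_\eps$. The second
assertion of Proposition \ref{prop:hom} then gives
\begin{equation}\label{eq:skinerr}
\sqrt\mu\,\|\one_{D_\eps}Ep-v\|_D\le C\eps^{1/2}N^2(\|f\|+\|F\|).
\end{equation}

\subsection{The skin effect in the effective medium}

We first convert boundary data into a source. Let $h_g$ be harmonic in
$\Omega$ with $h_g-g\in H^1_0(\Omega)$. Let $\zeta_0$ be smooth, equal to
$1$ near $\del\Omega$ and to $0$ near $\bar D$. Put
\begin{equation}\label{eq:lift}
\tilde g=\zeta_0h_g,\qquad f=(\Delta+\lambda)\tilde g .
\end{equation}
Then $f$ vanishes near $\bar D$ and $\|f\|\le C\|g\|_{H^1}$. Subtracting
$\tilde g$ turns \eqref{eq:eps}, \eqref{eq:eff} and \eqref{eq:soft} into
problems with source $f$ and zero boundary values. It changes neither the
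solutions in $D$ nor their differences. From now on, $u^\eps$, $v$ and
$\vs$ denote the solutions after this subtraction, and $\vs=0$ in $D$.

In the next lemma $\lambda$ and $\mu$ are independent parameters, and
$\beta=\lambda\one_{\Omega\setminus D}+\lambda(Q+V)\one_D$.

\begin{lemma}[Skin effect]\label{lem:skin}
Assume that $\lambda_*$ is not a Dirichlet eigenvalue of
$\Omega\setminus\bar D$. For $\lambda$ near $\lambda_*$ and large
$\mu=m^2$, the operator $G_\mu^{-1}-\beta$ has a uniformly bounded
inverse, and $v=(G_\mu^{-1}-\beta)^{-1}f$ satisfies
\[
\|v-\vs\|_\Omega\le Cm^{-1}\|g\|_{H^1},\qquad
\|v\|_D\le Cm^{-3/2}\|g\|_{H^1}.
\]
If $g\notin H^1_0(\Omega)$, then there is $c>0$ such that, for $\lambda$
near $\lambda_*$ and large $\mu$,
\[
\|v-\vs\|_{\Omega\setminus D}\ge cm^{-1},\qquad\|v\|_D\ge cm^{-3/2}.
\]
\end{lemma}

\begin{proof}
{\em Step 1. Upper bounds.} The operator
$I-G_\infty\beta=I-\lambda G_\infty$ is invertible for $\lambda$ near
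$\lambda_*$, and $\|G_\mu-G_\infty\|\le C/m$. Hence
\[
(G_\mu^{-1}-\beta)^{-1}=(I-G_\mu\beta)^{-1}G_\mu
=(I-\lambda G_\infty)^{-1}G_\infty+O(1/m)
\]
in operator norm. This gives the uniform bound and the first estimate.
The second is \eqref{eq:R1} for $v=G_\mu(f+\beta v)$.

\medskip{\em Step 2. Lower bounds.} Now constants may depend on $g$. Let
$z=v-\vs$ and $b=e_\mu-(\beta\,\cdot,\cdot)$. We have
$b(v,\vs)=(f,\vs)=b(\vs,\vs)$, so $b(z,\vs)=0$. Therefore
\begin{equation}\label{eq:fz}
(f,z)=b(z,z)=e_\mu(z,z)+O(m^{-2}).
\end{equation}
In particular $\|\nabla z\|\le Cm^{-1/2}$. For $\theta\in H^1_0(\Omega)$,
\[
b(z,\theta)=j(\theta):=\int_{\Omega\setminus D}
\big(f\theta-\nabla\vs\cdot\nabla\theta+\lambda\vs\theta\big).
\]
The functional $j$ is independent of $\mu$ and continuous in $\lambda$.
Suppose that $j=0$ for $\lambda=\lambda_*$. Then $\vs+\tilde g$ solves the
Helmholtz equation in all of $\Omega$ and vanishes in $D$. By analyticity
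it vanishes identically, which contradicts $g\notin H^1_0(\Omega)$. So we
can fix $\theta\in C_c^\infty(\Omega)$ with $j(\theta)\ge1$ for $\lambda$
near $\lambda_*$.

For a number $M\ge1$ put $t=M/m$ and
$\theta_t=\theta\,(1-\dist(\cdot,\Omega\setminus D)/t)_+$. Then
$j(\theta_t)=j(\theta)$, $\|\theta_t\|_D\le Ct^{1/2}$ and
$\|\nabla\theta_t\|\le C(1+t^{-1/2})$. Hence
\[
1\le b(z,\theta_t)\le Cm^{-1/2}+CM^{-1/2}+CM^{1/2}m^{3/2}\|v\|_D .
\]
Choosing first $M$ and then $m$ large, we obtain $\|v\|_D\ge cm^{-3/2}$.
Now \eqref{eq:fz} gives $(f,z)\ge\mu\|v\|_D^2-Cm^{-2}\ge c/m$. Since $f$
vanishes in $D$, the lower bound for $\|z\|_{\Omega\setminus D}$ follows.
\end{proof}

Under the hypothesis of the lemma, $N$ is bounded for
$\omega_\eps<\omega\le\omega_*+c_1$, with some fixed $c_1>0$. Theorem
\ref{thm:2} thus gives an exterior error of order $\eps$ uniformly on this
whole interval.

\subsection{The limit problems}

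\begin{proof}[Proof of Theorem \ref{thm:1}]
We apply Theorem \ref{thm:2} with $F=f$ from \eqref{eq:lift}, and we write
$v^\eps:=\cL^{-1}f$.

\medskip{\em Step 1. Upper bound in (i).} The operator in \eqref{eq:eff}
is invertible by the Fredholm alternative. By Lemma \ref{lem:cell}(c),
$|\Lambda^\eps-\Lambda|\le C\delta_\eps^2\le C\eps$. Hence $\kappa$ and
$N$ are bounded, and $\|v^\eps-v\|\le C\eps\|f\|$. In $D$, the function
$v^\eps+a=\lambda_\eps v^\eps/(\lambda_\eps-\lambda)$ differs from $w$ by
$O(\eps)\|f\|$ in $L^2$. So \eqref{eq:main1} follows from \eqref{eq:unif}.

\medskip{\em Step 2. Lower bound in (i).} The solutions are now known to
be bounded. By \cite[Lemmas 2.2 and 2.3]{LS}, the gradients
$\nabla u^\eps$, extended by zero, converge in two scales on
$D\times Q_Y$ to $\nabla v+\sum_j\del_jv\,\nabla\chi_j$.

Suppose that $\eps^{-1}\|u^\eps-v\|_{Q_\eps}\to0$ along a sequence. Let
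$\theta\in C_c^\infty(D)$, and let $\psi\in C_c^\infty(Q_Y;\R^n)$ be
extended periodically. Integration by parts shows
$\int\nabla(u^\eps-v)\cdot\psi(x/\eps)\,\theta\to0$. Hence
$\sum_j\del_jv(x)\nabla\chi_j=0$ for almost every $x\in D$. The cell
problem then implies that $\nabla v(x)$ is tangential to the whole
boundary of the bounded set $Y\setminus Q_Y$. This forces
$\nabla v(x)=0$.

\medskip{\em Step 3. Part (ii).} For $\lambda=\lambda_*$, Lemma
\ref{lem:cell}(c) gives $\gamma<0$ and $m\asymp\delta_\eps^{-1}$. In
particular $\kappa=1$, $m\to\infty$ and $m\eps\to0$. By Lemma
\ref{lem:skin}, $N$ is bounded, so
\[
\|u^\eps-v^\eps\|_{\Omega\setminus D}\le C\eps\|g\|_{H^1}
=o(m^{-1})\|g\|_{H^1}.
\]
The upper and lower bounds for $\|u^\eps-\vs\|_{\Omega\setminus D}$ now
follow from those in Lemma \ref{lem:skin}.

In the cavities we have $u^\eps=p+\sum a_k\fhi_k$, with
$\|p\|\le C\|g\|_{H^1}$. By \eqref{eq:ak} and Lemma \ref{lem:cell}(b),
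\[
\Big\|\sum_ka_k\fhi_k\Big\|_{R_\eps}\asymp m^2\|Ep\|_{D_\eps}.
\]
By \eqref{eq:skinerr}, $\|Ep\|_{D_\eps}$ differs from $\|v^\eps\|_D$ by at
most $C\eps^{1/2}m^{-1}\|g\|_{H^1}=o(m^{-3/2})\|g\|_{H^1}$. Lemma
\ref{lem:skin} therefore gives
$\|u^\eps\|_{R_\eps}\le Cm^{1/2}\|g\|_{H^1}$, and
$\|u^\eps\|_{R_\eps}\ge cm^{1/2}$ if $g\notin H^1_0(\Omega)$.
\end{proof}

\begin{remark}[Optimality outside $D$]\label{rem:ext}
Let $n=3$, let $g\notin H^1_0(\Omega)$, and assume the hypothesis of Lemma
\ref{lem:skin}. Then $\|u^\eps-v\|_{\Omega\setminus D}\asymp\eps$ for
every fixed $\omega>\omega_*$ that is sufficiently close to $\omega_*$.
\end{remark}

\begin{proof}
The function $v$ corresponds to the penalty
$\mu_*=\lambda^2V/(\lambda-\lambda_*)$, and $v^\eps$ corresponds to $\mu$.
For small $\eps$, Lemma \ref{lem:cell}(c) gives
$\mu_*-\mu\ge c\mu_*^2\eps$. Since $v^\eps\to v$, Lemma \ref{lem:skin}
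yields
\[
(f,v^\eps-v)=(\mu_*-\mu)\int_Dv\,v^\eps\ge c\mu_*^{1/2}\eps .
\]
On the other hand, $\|u^\eps-v^\eps\|_{\Omega\setminus D}\le C\eps$. Both
$c$ and $C$ are independent of $\omega$, and $\mu_*\to\infty$ as
$\omega\downarrow\omega_*$.
\end{proof}

\appendix

\section{The potential of the channel}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:cell}]
Truncation shows $0\le\fhi\le1$. The competitor that is affine in $K$ and
constant in $R_Y$ and $Q_Y$ shows $c_\eps\le A\eps^2/L$. Put
\[
\Phi(s)=\frac1\pi\log\frac\rho s\quad(n=2),\qquad
\Phi(s)=\frac1{2\pi}\Big(\frac1s-\frac1\rho\Big)\quad(n=3).
\]

{\em Step 1. The fluxes.} The function $\fhi$ is harmonic in
$B^R\cup K\cup B^Q$ and satisfies the Neumann condition on the wall. Even
reflection extends it to a nonnegative harmonic function in the annulus
$r<|y-y^Q|<\rho$ that vanishes on the outer sphere. The same holds for
$1-\fhi$ around $y^R$. With $\nu$ pointing out of the half-balls, Green's
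formula gives
\[
\int_Z\nabla\fhi\cdot\nabla U=\int_{S^R}U\,\del_\nu\fhi+\int_{S^Q}U\,\del_\nu\fhi ,
\]
where $\del_\nu\fhi\ge0$ on $S^R$ and $\del_\nu\fhi\le0$ on $S^Q$. The
choices $U=\fhi$ and $U=1$ show that the two fluxes are $c_\eps$ and
$-c_\eps$. We define $\sigma^R$ and $\sigma^Q$ by the density
$|\del_\nu\fhi|/c_\eps$.

The spherical mean of $\fhi$ around $y^Q$ is a radial harmonic function
with known flux, so it equals $c_\eps\Phi(s)$ for $r\le s\le\rho$.
Harnack's inequality gives $\fhi\le Cc_\eps$ on the sphere $s=\rho/2$. By
the maximum principle, $\fhi\le Cc_\eps\Phi(s)$ for $\rho/2\le s\le\rho$.
Hence $|\del_\nu\fhi|\le Cc_\eps$ on $S^Q$, and likewise on $S^R$. This
proves (a). Moreover,
\[
\int_{B^Q}\fhi\le Cr^n+Cc_\eps\int_r^\rho\Phi(s)s^{n-1}\,ds\le C\eps^2 .
\]
The same bound holds for $\int_{B^R}(1-\fhi)$, and $|K|=AL\eps^2$. This
proves (b).

\medskip{\em Step 2. The end correction.} We split $B^R\cup K\cup B^Q$
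into five pieces: the channel, two half-balls of radius $r$, and two
half-annuli. On each piece, the difference $d$ between the means of a
function $U$ over the two end surfaces satisfies
$d^2\le\mathsf r\int|\nabla U|^2$. The constant $\mathsf r$ is as follows.
\begin{itemize}
\item For the channel, $\mathsf r=L/(A\eps^2)$, with equality for affine
functions of $y_1$.
\item For a half-annulus, $\mathsf r=\Phi(r)$, with equality for radial
harmonic functions.
\item For a half-ball, whose end surfaces are the disc and the hemisphere,
$\mathsf r=Cr^{2-n}$, by scaling the trace and Poincar\'e inequalities.
\end{itemize}
For $U=\fhi$ the five differences add up to $1$. The Cauchy--Schwarz
inequality gives
\[
c_\eps^{-1}\le\frac L{A\eps^2}+2\Phi(r)+Cr^{2-n}.
\]
Conversely, take the competitor that is affine in the channel, constant in
the small half-balls and radial harmonic in the half-annuli, with drops
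proportional to $L/(A\eps^2)$, $\Phi(r)$ and $\Phi(r)$. It gives
\[
c_\eps^{-1}\ge\frac L{A\eps^2}+2\Phi(r).
\]
We have $\eps^2\Phi(r)\asymp\delta_\eps^2$ and
$\eps^2r^{2-n}\le C\delta_\eps^2$. Hence
$A/L-c_\eps/\eps^2\asymp\delta_\eps^2$. Since $I_2=V+O(\eps^2)$ and
$\eps^2=o(\delta_\eps^2)$, assertion (c) follows.
\end{proof}

\section{Regularity at the interface}\label{app:B}

We adapt the method of \cite{Sav}. The positivity of $I-A_\eff$ is what
yields the estimate in the layer $\Gamma_t$.

\begin{proof}[Proof of Lemma \ref{lem:reg}]
It suffices to treat small $t$. Otherwise $m$ is bounded, and
\eqref{eq:R1} and \eqref{eq:R2} follow from the energy estimate.

Cover $\bar D$ by finitely many balls $O$ with $4O\subset\Omega$, such
that either $4O\subset D$ or $D\cap4O$ is a Lipschitz subgraph. Each ball
of the second kind has an open cone $\cC$ of outward directions with the
following properties. For small $h\in\cC$ and some $c>0$:
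\begin{itemize}
\item if $x\in D\cap3O$, then $x-h\in D$;
\item if $x\in(\Gamma_{c|h|}\setminus D)\cap2O$, then $x-h\in D$;
\item if $x\in\Gamma_{c|h|}\cap D\cap2O$, then $x+h\notin D$.
\end{itemize}
For balls of the first kind let $\cC=\R^n$. Choose
$\psi\in C_c^\infty(3O;[0,1])$ with $\psi=1$ in $2O$.

\medskip{\em Step 1. A difference quotient inequality.} Let $\mathsf a$
be one of the matrix fields $I$ and $A_*$. Let $v\in H^1_0(\Omega)$ with
$\|\nabla v\|\le C$, and put $v_h=v(\cdot+h)$ and $d=\psi(v_h-v)$. Then
\[
\nabla(v+d)=\psi\nabla v_h+(1-\psi)\nabla v+(v_h-v)\nabla\psi .
\]
Convexity, a change of variables and $\|v_h-v\|\le C|h|$ give
\[
\int\mathsf a\nabla(v+d)\cdot\nabla(v+d)-\int\mathsf a\nabla v\cdot\nabla v
\le\int\psi\,(\mathsf a(\cdot-h)-\mathsf a)\nabla v\cdot\nabla v+C|h| .
\]
If $\int\mathsf a\nabla v\cdot\nabla d=(F',d)$ for some $F'$, it follows that
\begin{equation}\label{eq:dq}
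\int\mathsf a\nabla d\cdot\nabla d
+\int\psi\,(\mathsf a-\mathsf a(\cdot-h))\nabla v\cdot\nabla v
\le C|h|+2|(F',d)| .
\end{equation}

{\em Step 2. The Dirichlet problem.} Apply Step 1 to
$v_\infty=G_\infty F$, with $\mathsf a=I$ and $h\in-\cC$. Then $d$
vanishes in $D$, so it is an admissible test function and we can take
$F'=F$. We obtain $\|\nabla d\|^2\le C|h|$. In
$(\Gamma_{c|h|}\setminus D)\cap2O$ we have $d=-v_\infty$. Hence
\begin{equation}\label{eq:Dirlayer}
\|\nabla v_\infty\|^2_{\Gamma_t}\le Ct\qquad\text{for all }t>0 .
\end{equation}

{\em Step 3. Comparison with the Dirichlet problem.} Let $v=G_\mu F$ and
$z=v-v_\infty$. Let $s=t_0/m$ with a small fixed $t_0$, and
$\theta=(1-\dist(\cdot,D)/s)_+$. The function $(1-\theta)z$ is a test
function for $v_\infty$. By \eqref{eq:Dirlayer} and \eqref{eq:P1},
\begin{align*}
e_\mu(z,z)&=(F,\theta z)-\int\nabla v_\infty\cdot\nabla(\theta z)
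\le\|z\|_{D^s}+Cs^{1/2}\big(\|\nabla z\|+s^{-1}\|z\|_{D^s}\big)\\
&\le Cm^{-1/2}\big(\|\nabla z\|+m\|z\|_D\big)
\le Cm^{-1/2}e_\mu(z,z)^{1/2}.
\end{align*}
So $e_\mu(z,z)\le C/m$. Since $e_\mu(z,v_\infty)=0$, we have
$(F,z)=e_\mu(z,z)$. This proves $0\le G_\mu-G_\infty\le C/m$.

Together with \eqref{eq:Dirlayer}, we get
$\|\nabla v\|_{D^{Ct}}\le Cm^{-1/2}$ and $\|v\|_D\le Cm^{-3/2}$. Now
\eqref{eq:P1} gives \eqref{eq:R1}, and \eqref{eq:P2} gives
$m^2\|v\|^2_{\Gamma_t}\le Ct$.

\medskip{\em Step 4. The transmission problem.} Apply Step 1 to $v$, with
$\mathsf a=A_*$, $F'=F-\mu\one_Dv$ and $h\in\cC$, $|h|\le Ct$. By
\eqref{eq:R1},
\[
|(F',d)|\le C|h|+\mu\|v\|_D\,|h|\,\|\nabla v\|_{D^{|h|}}\le C|h| .
\]
On the support of $\psi$ we have
$\mathsf a-\mathsf a(\cdot-h)=(I-A_\eff)\one_{(D+h)\setminus D}$. Since
$I-A_\eff$ is positive definite, \eqref{eq:dq} yields
\begin{equation}\label{eq:final}
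\|\nabla v_h-\nabla v\|^2_{2O}+\|\nabla v\|^2_{((D+h)\setminus D)\cap2O}\le C|h| .
\end{equation}
Take $|h|=t/c$. The second term in \eqref{eq:final} controls $\nabla v$
in $(\Gamma_t\setminus D)\cap O$. Translation by $h$ maps
$\Gamma_t\cap D\cap O$ into $((D+h)\setminus D)\cap2O$, so the two terms
together control $\nabla v$ there as well. Hence
$\|\nabla v\|^2_{\Gamma_t}\le Ct$.

Finally, every small $h\in\R^n$ can be written as $h'-h''$ with
$h',h''\in\cC$ of length at most $C|h|$. Applying \eqref{eq:final} to $h'$
and $h''$ gives $\|\nabla v_h-\nabla v\|_O^2\le C|h|$. Summation over the
balls completes the proof of \eqref{eq:R2}.
\end{proof}

\end{document}
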